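# Stability implies minimality for symmetrically clamped elasticae in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local minimizers of the bending energy among clamped curves of fixed length in $\mathbf R^3$. For arbitrary boundary data, we prove that a stable elastica covers at most two periods of its curvature, and that the constant two is optimal. For boundary data that are coplanar and symmetric, we prove that every stable elastica is a global minimizer, and hence is unique up to isometries fixing the data. This extends the Langer–Singer theorem from closed curves to clamped struts, arches and loops, with no restriction on their size or angles. Coplanarity cannot be dropped. The proofs rest on a nondegeneracy property of the period map and on an exact identity for the chords of a spatial elastica.

## 1. Introduction

An elastic wire held at its ends may rest in any local minimizer of its energy. It is therefore important to know when a local minimizer, called *stable*, must be a global one, called *minimal*.

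We consider the bending energy $\mathcal B[\gamma]=\int_0^L|\gamma''|^2ds$ on the clamped class
$$\mathcal A=\{\gamma\in W^{2,2}(0,L;\mathbf R^3): |\gamma'|\equiv1,\ \gamma(0)=P_0,\ \gamma(L)=P_1,\ \gamma'(0)=V_0,\ \gamma'(L)=V_1\},$$
where $P:=P_1-P_0$ satisfies $|P|<L$. Critical points are called *elasticae*, and stability refers to the $W^{2,2}$-topology.

Spatial elasticae were classified by Langer and Singer [7]. Finding all stable ones for given boundary data is a separate problem, emphasized by Miura and Yoshizawa [12]. Langer and Singer solved it for closed curves: only the once covered circle is stable [8]. For pinned ends it was solved in [13], where the natural boundary condition reduces the problem to planar curves. Clamped ends allow no such reduction, and much less is known about them (see [10, 11]).

Here we solve the problem for all coplanar clamps whose two directions make equal angles with the chord. We also extend Sachkov's planar rigidity principles to space, for arbitrary clamps. We do not obtain a complete classification for arbitrary clamps (see Remark 2.6).

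Section 2 states the results, and Section 3 collects preliminaries. Section 4 proves the two-period bound. Section 5 establishes the chord identity, and Section 6 treats symmetric clamps.

## 2. Main results

We first recall the closest earlier results. For clamped elasticae in the plane, Sachkov [14] proved the following principles, which were extended to general energies in [12].

- **(S1)** A minimal elastica is no longer than one period of its signed curvature.
- **(S2)** A stable elastica has at most two interior inflection points.

In space, Maddocks [9] analyzed the stability of planar solutions, and helices are treated in [2, 8]. Equilibria with collinear clamps were explored numerically in [4]. The criteria of [12, Section 7] show that a curve is not minimal if a proper subarc has coplanar boundary data, and not stable if a proper subarc has collinear boundary data, under suitable conditions on the curvature at the cut points. A non-planar elastica has no inflection points and generically no collinear subarcs, so a different principle is needed.

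### 2.1. General rigidity principles

Write $k=|\gamma''|$. Every elastica extends to $\mathbf R$. If $k$ is non-constant and periodic, let $L_0$ be its least period. This includes all non-planar elasticae other than helices. For such a non-planar elastica, a *vertex* is a critical point of $k$.

**Theorem 2.1 (Two periods).** *Let $\gamma\in\mathcal A$ be a stable elastica with non-constant periodic curvature. Then $L\le 2L_0$.*

Equality holds for Euler's buckled strut (Remark 6.3). In space, therefore, stability alone implies a bound of the type (S1). The next result is the counterpart of (S2).

**Theorem 2.2 (Arcs centered at a vertex).** *For every non-planar elastica other than a helix, there is a unique $\Lambda\in(L_0,2L_0)$ such that $|\gamma(s+\Lambda)-\gamma(s)|$ is independent of $s$. A stable arc cannot properly contain an arc of length $\Lambda$ whose midpoint is a vertex.*

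### 2.2. Symmetric clamps

**Theorem 2.3 (Stability implies minimality).** *Suppose that*
$$\det(V_0,V_1,P)=0,\qquad V_0\cdot P=V_1\cdot P.\tag{2.1}$$
*Then every stable elastica in $\mathcal A$ is minimal. Any two stable elasticae differ by an isometry fixing the boundary data.*

Condition (2.1) covers parallel clamps $V_0=V_1$ with any offset $P$, mirror-symmetric arches with any angle and span, and loops with $P=0$ and any corner angle. The case $V_0=V_1$, $P=0$ is the Langer–Singer theorem. The stable curves are not assumed to be planar or symmetric.

Minimizers always exist, so we obtain the following count.

**Corollary 2.4.** *Assume (2.1). If $V_0,V_1,P$ span a plane, then there is either exactly one stable elastica, which is planar, or exactly two, which are mirror images. If they span a line, then the stable elasticae form a single orbit under rotations about this line and reflections in planes containing it.*

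In particular, a strut with aligned clamps has a unique stable shape, up to these symmetries, at every stage of compression.

**Remark 2.5.** Theorem 2.3 fails for planar perturbations only, since multiply covered circles are then stable. It also fails without the first condition in (2.1), as Remark 6.4 shows.

**Remark 2.6.** We expect that the second condition in (2.1) can be removed, and that arbitrary data admit at most two stable elasticae up to symmetry. Neither statement is proved here.

### 2.3. The idea

For Theorem 2.1 we cut symmetry-generated variations at vertices, which is an infinitesimal form of the cut-and-paste method of [12]. This gives two null directions, while three directions are needed. The third comes from the nondegeneracy of a period map.

For Theorem 2.3 we show that a chord of fixed arclength $\lambda$, corrected by a fixed translation along the axis of the elastica, has constant length as it slides. The translation vanishes at $\lambda=\Lambda$. This identity forces a stable solution of (2.1) to be centered at a vertex, and it shows that such an arc becomes unstable before its data can be coplanar a second time.

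The identity says that an elastica is a Bäcklund transform of a translate of itself. For such transformations see [1, 3]. We derive what we need directly.

## 3. Preliminary

### 3.1. The equation

The tangent $T=\gamma'$ of an elastica is analytic and solves the spherical pendulum equation
$$T''+\mu T=F,\qquad \mu=k^2+F\cdot T,\tag{3.1}$$
for a constant vector $F$. Put $M=T\times T'$, $y=F\cdot T$ and $f=|F|$. Then
$$T'=M\times T,\qquad M'=T\times F,$$
and $h=\frac12k^2-y$ and $c=M\cdot F$ are constant. Moreover,
$$\mu=2h+3y,\qquad y''+\mu y=f^2,\qquad y'^2=2(h+y)(f^2-y^2)-c^2.\tag{3.2}$$
The curve is planar exactly when $c=0$. Otherwise $k>0$ and the torsion is $c/k^2$.

We call an elastica *generic* if $c\neq0$ and $k$ is non-constant. After a reflection we may assume $c>0$. Set $e=F/f$. The vertices are the zeros of $y'$, they are spaced by $L_0/2$, and $y$ is even about each of them.

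The azimuth $\theta$ of $T$ about $e$ satisfies $\theta'=cf/(f^2-y^2)$. Thus $T(s+L_0)=O_\alpha T(s)$, where $O_\alpha$ is the rotation about $e$ through $\alpha=\int_0^{L_0}\theta'$. The classical inequalities of Puiseux and Halphen [15] state that the azimuth increases by more than $\pi/2$ and less than $\pi$ between consecutive vertices. That is,
$$\pi<\alpha<2\pi.\tag{3.3}$$

### 3.2. Two quadratic forms

On an interval $I$ define
$$q(u)=\int_I(u'^2-\mu u^2)\,ds,\qquad H(I)=\Big\{u\in H^1_0(I):\int_Iu=0\Big\}.$$
For vector fields put $Q(\varphi)=\sum_iq(\varphi_i)$ and
$$X(I)=\{\varphi\in H(I)^3:\varphi\cdot T=0\}.$$

If $\tilde\gamma\in\mathcal A$ and $\varphi=\tilde\gamma'-T$, then $2T\cdot\varphi=-|\varphi|^2$. Hence (3.1) gives
$$\mathcal B[\tilde\gamma]-\mathcal B[\gamma]=Q(\varphi).\tag{3.4}$$
In particular, stability implies $Q\ge0$ on $X([0,L])$.

A *Jacobi field* is a field $\varphi\perp T$ such that $\varphi''+\mu\varphi-G$ is parallel to $T$ for some constant $G$. These are exactly the derivatives of families of solutions of (3.1), with $G=\delta F$.

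Identity (3.4) and its use below are a standard device for sphere-valued problems (compare [6]).

**Lemma 3.1.**

1. *If $q\ge0$ on $H([0,L])$, then $\gamma$ is minimal, and every minimizer is its image under an isometry fixing the data.*
2. *If $\gamma$ is planar and stable in $\mathbf R^3$, then $q\geq0$ on $H([0,L])$.*
3. *Let $\gamma$ be non-planar. If no arc $[-\ell',\ell']$ with $0<\ell'<\ell$ has coplanar boundary data, then $q\ge0$ on $H([-\ell,\ell])$.*

*Proof.* (1) Minimality follows from (3.4). For another minimizer, each component of $\varphi$ lies in the kernel of $q$. Its tangent therefore solves (3.1) with the same $\mu$.

Since $\mu=\frac32k^2-h$ and the energies agree, the two curves have the same $k$, $h$ and $y$. By (3.2) they have the same $f$ and $c^2$. They are therefore congruent, by analyticity in the planar case. The congruence necessarily fixes the data.

(2) Test $Q$ with $u$ times the normal of the plane.

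(3) The components of $T$ form a basis of $\{u:u''+\mu u=\text{const}\}$. Hence $q$ has a kernel on $H(I)$ exactly when the data of $\gamma|_I$ are coplanar. The lowest eigenvalue is positive for short arcs and depends continuously on $\ell'$. ∎

**Lemma 3.2.** *If $\gamma$ is stable and $J\subsetneq[0,L]$ is a closed interval, then $Q(\varphi)>0$ for all nonzero $\varphi\in X(J)$.*

*Proof.* If $Q(\varphi)=0$, the extension of $\varphi$ by zero minimizes $Q$ on $X([0,L])$, so it is a Jacobi field. It vanishes on an open interval, where $T$ is non-constant. This forces $G=0$, and then $\varphi\equiv0$ by uniqueness for linear equations. ∎

## 4. Rigidity under general clamped conditions

In this section we prove Theorem 2.1. Until the final proof, $\gamma$ is generic and is rescaled so that $L_0=\pi$.

### 4.1. The period map

Write $y=\bar y+2\zeta$, where $\zeta$ has mean zero. Then $\zeta'^2=-4\Phi(\zeta)$ for a cubic
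$$\Phi(x)=x^3+p_2x^2-p_1x-p_0=(x-\zeta_0)(x-\zeta_-)(x-\zeta_+),\qquad \zeta_0<\zeta_-<0<\zeta_+.$$
Averaging $\zeta''=-2\Phi'(\zeta)$ shows that $p_1$ is three times the mean of $\zeta^2$, so $p_1>0$.

Let $\mathrm K,\mathrm E$ be the complete elliptic integrals with parameter $m\in(0,1)$. Put $m'=1-m$, $\nu=2\mathrm K/\pi$ and $\eta=\mathrm E/\mathrm K$. Then, up to a shift of $s$, we have $\zeta=\nu^2(\operatorname{dn}^2(\nu s,m)-\eta)$ and
$$\zeta_0=-\nu^2\eta,\qquad \zeta_-=\nu^2(m'-\eta),\qquad \zeta_+=\nu^2(1-\eta).$$
Since $\int_0^{\mathrm K}\operatorname{dn}^2=\mathrm E$ and $\int_0^{\mathrm K}\operatorname{dn}^{-2}=\mathrm E/m'$, the Cauchy–Schwarz inequality gives $\eta^2>m'$.

By (3.2),
$$\Phi(x)-\frac{c^2}{16}=(x-\sigma)(x-x_+)(x-x_-),\qquad \sigma=-\frac{h+\bar y}2,\quad x_\pm=\frac{\pm f-\bar y}2.$$
Here $k^2=4(\zeta-\sigma)$, the numbers $\sigma$ and $x_-$ lie in $(\zeta_0,\zeta_-)$, and $x_+>\zeta_+$. Comparing coefficients gives
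$$\bar y=\sigma+p_2,\qquad f^2=4p_1+4p_2\bar y-3\bar y^2.\tag{4.1}$$
Conversely, every pair $(m,\sigma)$ with $\sigma\in(\zeta_0,\zeta_-)$ arises in this way. These pairs are smooth coordinates on the set of values $(h,f,c)$ under consideration, and this set is connected.

The following is related to Horozov's nondegeneracy theorem for the pendulum [5]. Here the mean height $\bar y/f$ is held fixed in place of the strength of gravity.

**Lemma 4.1.** *The map $(m,\sigma)\mapsto(\alpha,\bar y/f)$ is a local diffeomorphism.*

*Proof.* Let $\partial=2\nu^2mm'\,d/dm$. The standard differentiation formulae read
$$\partial\nu^2=2\nu^4(\eta-m'),\qquad\partial\eta=-\nu^2(\eta^2-2m'\eta+m').$$
They give $\partial\zeta_i=p_1+2p_0/\zeta_i$ for all three roots. With $W(x)=p_1x+2p_0$, it follows that
$$\partial p_2=-p_1,\qquad\partial p_1=6p_0,\qquad x\,\partial\Phi=2p_1\Phi-W\Phi'.\tag{4.2}$$

The formula for $\theta'$ gives $\alpha=\Theta(x_+)+\Theta(x_-)$, where
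$$\Theta(x)=\sqrt{\Phi(x)}\int_0^\pi\frac{ds}{|x-\zeta(s)|}.$$
A direct calculation shows that
$$\frac{d}{dx}\frac{\sqrt{\Phi(x)}}{x-\zeta}=\frac1{2\sqrt{\Phi(x)}}\Big[x-\zeta+\frac12\frac{d}{ds}\frac{\zeta'}{x-\zeta}\Big].$$
Integrating over a period gives $\Theta'(x)=\pi|x|/(2\sqrt{\Phi(x)})$. Also, $\Theta$ tends to $0$ at $\zeta_0$ and to $\pi$ at $\zeta_+$.

By (4.2), $\partial(x/\sqrt\Phi)=-(W/\sqrt\Phi)'$. Write the integral of $\Theta'$ from a root to $x$ as half of a loop integral around that root. We then obtain $\partial\Theta(x)=\mp\pi W(x)/(2\sqrt{\Phi(x)})$, with the upper sign for $x>\zeta_+$.

Consider a variation $\delta$ with $\delta m=\varepsilon\,\partial m$. Using $\sqrt{\Phi(x_\pm)}=c/4$, $x_+-x_-=f$ and $x_+^2-x_-^2=-f\bar y$, we find
$$\delta\alpha=-\frac\pi c\big[\delta(f\bar y)+2p_1f\varepsilon\big].$$
Suppose that $\delta\alpha=0$ and $f\,\delta\bar y=\bar y\,\delta f$. Then $\delta\bar y=-p_1\varepsilon$. Insert (4.1) and (4.2) into $\bar y\,\delta(f^2)=2f^2\delta\bar y$. The result is
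$$\varepsilon\,\mathcal N(\sigma)=0,\qquad \mathcal N(\sigma):=2p_1^2+(\sigma+p_2)(6p_0-p_1\sigma).$$
It suffices to show that $\mathcal N>0$ on $[\zeta_0,\zeta_-]$. Since $\mathcal N$ is concave, we only check the endpoints.

At $\sigma=\zeta_0$, put $A=-\zeta_-\zeta_+>0$ and $C=-\zeta_0(\zeta_-+\zeta_+)$. Then $p_1=A+C$ and
$$\mathcal N=(A-C)(2A-C),\qquad A-C=\nu^4(\eta^2-m')>0.$$
At $\sigma=\zeta_-$ the same factorization holds with $\zeta_0$ and $\zeta_-$ exchanged. There $A-C=\zeta_+(\zeta_--\zeta_0)+\zeta_0\zeta_->0$. Hence $\varepsilon=\delta\bar y=0$. ∎

### 4.2. Instability beyond two periods

Let $Y$ be the space of $H^1_{\rm loc}$ fields $\varphi\perp T$ such that
$$\varphi(s+L_0)=O_\alpha\varphi(s),\qquad \int_0^{L_0}\varphi\cdot e=0.$$
Let $Q_0$ denote $Q$ taken over one period.

**Lemma 4.2.** *The kernel of $Q_0$ on $Y$ is spanned by $T'$ and $e\times T$. Moreover, $Q_0$ takes a negative value on $Y$.*

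*Proof.* The kernel consists of the Jacobi fields in $Y$ with $G\parallel e$. Solutions with $F\parallel e$ are locally parametrized by $(h,f,c)$, a shift of $s$, and a rotation about $e$. For the derivative $\varphi$ of such a family,
$$\varphi(s+L_0)-O_\alpha\varphi(s)=(\delta\alpha\;e\times T-\delta L_0\,T')(s+L_0).$$
Thus $\varphi\in Y$ means $\delta L_0=\delta\alpha=\delta(\bar y/f)=0$. By Lemma 4.1, only the shift and the rotation remain.

In the Frenet frame, $Q_0$ becomes a continuous family of Fredholm forms on periodic functions, with one continuously varying linear constraint. Its nullity is constant, so its index is the same for all $(m,\sigma)$.

Fix a small $m$ and let $\sigma\downarrow\zeta_0$, so that $c\to0$. Then $k^2$ is close to $4$ and $|y|\leq f$ is small, so $\mu\ge3$. Also $f>\zeta_+-\zeta_-$. The binormal $B$ satisfies
$$Q_0(B)=\int_0^\pi\Big(\frac{c^2}{k^4}-\mu\Big)ds\le-3\pi+o(1),\qquad B\cdot e=\frac c{fk}\to0.$$
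Adding a vanishingly small multiple of $e-(e\cdot T)T$ gives an element of $Y$ on which $Q_0<0$. ∎

*Proof of Theorem 2.1.* Suppose that $\gamma$ is stable and $L>2L_0$.

If $\gamma$ is planar, it is minimal by Lemma 3.1. Its tangent and signed curvature are $2L_0$-periodic, so this contradicts (S1), in the form [12, Theorem 2.1].

Otherwise $\gamma$ is generic. Choose $J\subsetneq[0,L]$ of length $2L_0$ whose endpoints are not vertices, and let $s_1<\dots<s_4$ be the vertices in $J$.

Take $\chi_0\in Y$ with $Q_0(\chi_0)<0$. At a non-vertex, $T'$ and $e\times T$ span $T^\perp$. After subtracting an element of the kernel, we may therefore assume that $\chi_0$ vanishes at both ends of $J$.

At a vertex we have $T'=\theta'\,e\times T$. Hence the fields
$$\chi_i=\big(T'-\theta'(s_i)\,e\times T\big)\mathbf 1_{[s_i,s_{i+2}]},\qquad i=1,2,$$
belong to $H^1_0(J)^3$. Each is an element of the kernel of $Q_0$, restricted to a full period. Consequently
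$$\int_J\chi_i\cdot e=0,\qquad Q(\chi_i)=0,\qquad Q(\chi_i,\chi_0)=0\qquad(i=1,2).$$

Integration by parts gives $Q(\chi_1,\chi_2)=\chi_1'(s_3-)\cdot\chi_2(s_3)$. This vanishes, because $\chi_1'(s_3-)\in\operatorname{span}(e,T)$ while $\chi_2(s_3)\parallel e\times T$.

Thus $Q\le0$ on the three-dimensional span of $\chi_0,\chi_1,\chi_2$, and $\int_J\varphi\cdot e=0$ on this span. Only two further linear conditions are needed for $\int_J\varphi=0$. The span therefore contains a nonzero element of $X(J)$, contrary to Lemma 3.2. ∎

## 5. Chords of a spatial elastica

Let $\gamma$ be generic. Consider the arc of length $\lambda$ with midpoint $\tau$. Write $P$ for its chord, $V_0,V_1$ for its end tangents, and $M_0,M_1$ for the end values of $M$. Put
$$V_\pm=\tfrac12(V_1\pm V_0),\qquad M_\pm=\tfrac12(M_1\pm M_0).$$
Note that $M_-=\frac12P\times F$.

**Proposition 5.1.** *There are functions $b,t,R$ of $\lambda\notin L_0\mathbf Z$ alone such that $D:=P+\frac12bF$ satisfies, for every $\tau$,*
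$$|D|=R,\qquad D\cdot V_-=0,\qquad D\times V_+=tV_-.\tag{5.1}$$
*Moreover, $b$ and $t$ are meromorphic, and $2b'=R^2+t^2>0$ on $\mathbf R\setminus L_0\mathbf Z$.*

*Proof.* All products of complex vectors below are bilinear.

*Step 1: definition of $b$ and $t$.* By (3.2), $y=-2\wp(s-s_*)-h/3$ for a Weierstrass function with real period $L_0$ and some $s_*\in\mathbf C$. Thus $\mu=h-6\wp(s-s_*)$.

At a pole, the linear equation (3.1) has an even coefficient and Frobenius exponents $-2$ and $3$. Hence $T$ and $\gamma$ are meromorphic on $\mathbf C$, and
$$T(s_*+z)=vz^{-2}+O(1),\qquad\gamma(s_*+z)=-vz^{-1}+\gamma_*+O(z).$$
Here $v\cdot v=0$ because $T\cdot T=1$, and $v\cdot F=-2$.

The vectors $T,T',F$ form a basis whose Gram matrix is elliptic. Translation by a period of $\wp$ therefore acts on $T$ by a complex orthogonal map fixing $F$. Define
$$b(\lambda)=v\cdot(\gamma(s_*+\lambda)-\gamma_*),\qquad t(\lambda)=\tfrac12(v\times F)\cdot(\gamma(s_*+\lambda)-\gamma_*).\tag{5.2}$$

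*Step 2: the length of $D$.* For fixed $\lambda$, the function $D\cdot D$ is elliptic in $\tau$. It can have poles only when an endpoint is a pole of $\gamma$, and these are at most simple since $v\cdot v=0$.

When the initial point is $s_*+z$, we have $D=vz^{-1}+D_0+O(z)$, and $v\cdot D_0=0$ by the choice of $b$. So $D\cdot D$ has at most one simple pole per period cell, and is constant. Since $\partial_\tau D=2V_-$, we get $D\cdot V_-=0$. In particular, $b$ is real.

*Step 3: the third identity.* By analytic continuation we may assume that $\lambda>0$ is small. Then $V_+,V_-,F$ are independent, since their determinant is $c\lambda/2+O(\lambda^2)$. Both $D$ and $V_+$ are orthogonal to $V_-$, so $D\times V_+=\tilde t\,V_-$ for some real $\tilde t(\tau)$. We claim that
$$Z:=2V_--\tilde tM_-+D\times M_+=0.\tag{5.3}$$
Indeed, using $M_-=\frac12D\times F$ and $\partial_\tau V_\pm=M_+\times V_\pm+M_-\times V_\mp$, we compute
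$$\begin{aligned}
Z\cdot F&=2F\cdot V_--2M_+\cdot M_-=0,\\
Z\cdot V_+&=-\tilde t\,(M_-\cdot V_++M_+\cdot V_-)=0,\\
Z\cdot V_-&=\partial_\tau(D\cdot V_-)=0.
\end{aligned}$$
The first line uses the conservation of $h$, and the second uses $M\cdot T=0$.

Differentiate $\tilde tV_--D\times V_+=0$ in $\tau$. The Jacobi identity gives
$$0=(\partial_\tau\tilde t)V_-+M_+\times(\tilde tV_--D\times V_+)-Z\times V_+-(D\cdot V_-)M_-=(\partial_\tau\tilde t)V_-.$$
So $\tilde t$ is constant. The terms of order $z^{-2}$ at the pole give $\tilde tv=v\times D_0$. Taking the product with $F$ yields $\tilde t=t(\lambda)$.

*Step 4: the derivative of $b$.* We have $\partial_\lambda D=V_++\frac12b'F$ and $2\partial_\lambda V_-=M_+\times V_++M_-\times V_-$. By (5.1) and (5.3),
$$D\cdot(M_+\times V_+)=-\tfrac12t^2F\cdot V_-,\qquad D\cdot(M_-\times V_-)=-\tfrac12R^2F\cdot V_-.$$
Differentiating $D\cdot V_-=0$ in $\lambda$ now gives $2b'=R^2+t^2$. If $R=t=0$, then (5.3) gives $V_-=0$ for all $\tau$, so $\lambda\in L_0\mathbf Z$. ∎

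**Lemma 5.2.** *The function $b$ has simple poles at $L_0$ and $2L_0$. It is positive on $(0,L_0)$ and has exactly one zero $\Lambda$ in $(L_0,2L_0)$. The function $t$ has one strict sign on $(0,L_0)$ and the opposite strict sign on $(L_0,\Lambda]$.*

*Proof.* By (5.2), the residue of $b$ at $nL_0$ is
$$-v\cdot O_\alpha^nv=-4f^{-2}(1-\cos n\alpha).$$
By (3.3) it is nonzero for $n=1,2$. Since $b(0)=0$ and $b'>0$, the claims about $b$ follow.

Put $\beta=b'$ and $\mu_*=h-6\wp(\lambda)$. By (3.1) and (5.2),
$$\beta''+\mu_*\beta=-2,\qquad t'''+\mu_*t'=0.$$
Both $b$ and $t$ are regular and vanish at $0$. Hence $b=\lambda^3/6+O(\lambda^4)$ and $t=t_4\lambda^4+O(\lambda^5)$. Here $t_4\ne0$, since $t\equiv0$ would make $\gamma$ planar.

Integrating $(\beta t''-\beta't')'=2t'$ gives $\beta t''-\beta't'=2t$. Therefore $\xi=t/b$ and $w=bt'/\beta-t$ satisfy
$$\xi'=\frac{\beta}{b^2}\,w,\qquad w'=\frac{2b^2}{\beta^2}\,\xi.$$
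On $(0,\Lambda)$, including at $L_0$, both functions and both coefficients are analytic, and the coefficients are nonnegative.

Near $0$ we have $\xi\sim6t_4\lambda$ and $w\sim t_4\lambda^4/3$. So $\xi$ and $w$ keep the sign of $t_4$ on $(0,\Lambda)$, and $|w|$ is nondecreasing. The claim follows from $t=b\xi$ and $t(\Lambda)=-w(\Lambda)$. ∎

*Proof of Theorem 2.2.* By (5.1),
$$\partial_\tau|P|^2=4P\cdot V_-=-2b\,F\cdot V_-.\tag{5.4}$$
For $\lambda\notin L_0\mathbf Z$, the quantity $F\cdot V_-$ vanishes exactly when $\tau$ is a vertex. This proves the first assertion.

Now let $\lambda=\Lambda$, so that $D=P$, and let $\tau=0$ be a vertex. By Lemma 3.2 it suffices to find a nonzero Jacobi field in $X([-\Lambda/2,\Lambda/2])$, since $Q$ vanishes on such a field.

If $V_-=0$ at $\tau=0$, then (5.1) shows that $P$ is parallel to $V_0=V_1$. The field $V_0\times T$ is then as required.

If $V_-\neq0$, then $R\ne0$, since otherwise also $t=0$. Put $a=D\cdot V_+$. From (5.1) and $|V_+|^2+|V_-|^2=1$ we obtain
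$$V_+=\frac{aD+t\,V_-\times D}{R^2},\qquad|V_-|^2=\frac{R^2-a^2}{R^2+t^2}.$$
Thus, up to a rotation, the triple $(P,V_0,V_1)$ is a smooth function of $a(\tau)$.

Differentiating $|D|=R$ in $\lambda$ gives $RR'=a+\frac12b'D\cdot F$. Hence $\partial_\tau a=-b'F\cdot V_-$, which vanishes at $\tau=0$. To first order, sliding the arc therefore changes its data only by a rotation.

For a suitable vector $\omega$, the Jacobi field $T'-\omega\times T$ then vanishes at both ends and has mean zero. It is nonzero because $k$ is non-constant. ∎

## 6. Rigidity under symmetric clamped conditions

### 6.1. Arcs centered at a vertex

Let $\gamma$ be generic, with a vertex at $s=0$. Choose coordinates with $F=fe_3$ and $\theta(0)=0$. Then $T_1,T_3$ are even and $T_2$ is odd. Put
$$\Gamma_i(\ell)=\int_0^\ell T_i\,ds,\qquad \Omega=T_1\Gamma_3-T_3\Gamma_1.$$
The arc $[-\ell,\ell]$ has
$$V_-=(0,T_2,0),\qquad V_+=(T_1,0,T_3),\qquad P=2(\Gamma_1,0,\Gamma_3).$$
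Its data are therefore coplanar exactly when $T_2\Omega$ vanishes at $\ell$.

**Lemma 6.1.** *The function $T_2\Omega$ has at most one zero in $(0,\Lambda/2]$.*

*Proof.* The last identity in (5.1) reads
$$4\Omega(\ell)=2t(2\ell)\,T_2(\ell)-f\,b(2\ell)\,T_1(\ell).\tag{6.1}$$
By (3.1), $T_1T_3'-T_3T_1'=f\Gamma_1$. Hence, wherever $T_1\ne0$,
$$(\Omega/T_1)'=-f\,\Gamma_1^2/T_1^2.\tag{6.2}$$
So $\Omega/T_1$ is strictly decreasing between consecutive zeros of $T_1$. In particular, $\Omega<0$ for $0<\theta<\pi/2$, and $\Omega$ has at most one zero for $\pi/2<\theta<3\pi/2$.

By (3.3), $\theta$ reaches $\pi/2$ before $\ell=L_0/2$. There $2\Omega=tT_2\ne0$, so both $\Omega$ and $t$ are negative. Lemma 5.2 now gives
$$t(2\ell)>0\ge b(2\ell)\qquad\text{for }L_0/2<\ell\le\Lambda/2.\tag{6.3}$$

If $\theta(\Lambda/2)<\pi$, then $T_2>0$ on $(0,\Lambda/2]$ and we are done.

Otherwise $\theta(\ell_1)=\pi$ for some $\ell_1\le\Lambda/2$, and $\ell_1>L_0/2$ by (3.3). By (6.1) and (6.3), $\Omega/T_1\ge0$ at $\ell_1$. Monotonicity then shows that $\Omega$ has no zero in $(0,\ell_1)$.

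For $\ell\in(\ell_1,\Lambda/2]$ with $\theta\le3\pi/2$, the same formulae give $\Omega<0$. If $\theta$ reached $3\pi/2$ in this interval, the decreasing function $\Omega/T_1$ would tend to $+\infty$, which is impossible. Thus $\ell_1$ is the only zero. ∎

### 6.2. Helices

After scaling and reflection, a helix has $T=(r\cos s,r\sin s,z)$ with $r,z>0$ and $r^2+z^2=1$. Here $\mu=1$. The arc $[-\ell,\ell]$ has coplanar data exactly when $\sin\ell\,(\sin\ell-\ell\cos\ell)=0$. The first positive root is $\pi$, and the second is $\ell_2=4.493\ldots$, which satisfies $\tan\ell_2=\ell_2$.

**Lemma 6.2.** *The helical arc $[-\ell,\ell]$ is unstable for $\ell\ge\ell_2$.*

*Proof.* It suffices to find a negative direction for $\ell=\ell_2$. Write $\varphi=u_1N+u_2B$ in the Frenet frame, with $u_1$ even and $u_2$ odd. Then
$$Q(\varphi)=\int_{-\ell}^\ell\big[(u_1'-2zu_2)^2+u_2'^2-(1+3z^2)u_2^2\big]ds.$$
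The constraint $\int\varphi=0$ reduces to $\int(u_1'+zu_2)\sin s=0$. We satisfy it by taking
$$u_2=\sin\frac{\pi s}{\ell},\qquad u_1'=2zu_2-3z\,\frac{\int u_2\sin s}{\int\sin^2s}\,\sin s,\qquad u_1(\pm\ell)=0.$$
Using $\tan\ell=\ell$ and $\ell^2>20$, we obtain
$$\frac{Q(\varphi)}{\int u_2^2}=\frac{\pi^2}{\ell^2}-1+z^2\Big(\frac{36\pi^2}{(\ell^2-\pi^2)^2}-3\Big)<-0.50+0.47<0.\qquad∎$$

### 6.3. Proof of Theorem 2.3

Let $\gamma$ be stable and satisfy (2.1). By Lemma 3.1(1), it suffices to show that $q\ge0$.

If $\gamma$ is planar, this is Lemma 3.1(2). If $\gamma$ is a helix, then coplanarity and Lemma 6.2 force $\ell=\pi$, and Lemma 3.1(3) applies.

Now let $\gamma$ be generic, with midpoint $\tau$. By Theorem 2.1, $L\le2L_0$. The second condition in (2.1) says that $P\cdot V_-=0$. We claim that $\tau$ is a vertex.

- Suppose $L\notin\{L_0,\Lambda,2L_0\}$. Then $b(L)\ne0$, so (5.4) gives $F\cdot V_-=0$, and $\tau$ is a vertex.
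- Suppose $L\in\{L_0,2L_0\}$. Let $\lambda\to L$ in (5.4). Since $b$ has a simple pole at $L$, the quantity $P\cdot V_-$ is a nonzero multiple of $y'(\tau+L/2)$. Hence $\tau+L/2$ is a vertex, and so is $\tau$.
- Suppose $L=\Lambda$. Then $D=P$, so $\det(P,V_0,V_1)=2t(\Lambda)|V_-|^2$. Since $t(\Lambda)\ne0$, coplanarity gives $V_-=0$, and $\tau$ is again a vertex.

Theorem 2.2 now gives $L\le\Lambda$. By Lemma 6.1, no shorter arc with the same midpoint has coplanar data. Lemma 3.1(3) gives $q\ge0$. ∎

**Remark 6.3 (Optimality of Theorem 2.1).** Take a planar wavelike elastica between two consecutive maxima of its signed curvature, scaled so that $L=2L_0=2\pi$. The in-plane component of $T$ transverse to the chord lies in the kernel of $q$.

As the amplitude tends to zero, $\mu\to1$ uniformly. For $\mu=1$, zero is the lowest eigenvalue of $q$ on $H([0,2\pi])$ and is simple. Hence $q\ge0$ for small amplitudes, and the curve is minimal by Lemma 3.1.

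**Remark 6.4 (Necessity of coplanarity).** For a helix of exactly one turn, $q\ge0$ and its kernel is spanned by $\sin s$. A null field of $Q$ in $X$ would thus have the form $\omega\sin s$ with $\omega\cdot T\equiv0$, so it vanishes.

Hence $Q$ is positive definite on $X$, and it remains so for slightly longer arcs. These arcs are stable and satisfy $V_0\cdot P=V_1\cdot P$. They are not minimal, by [12, Corollary 7.5].
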